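\documentclass[11pt,letterpaper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{rect.7}}
\newtheorem*{thmB}{Theorem \ref{low.3}}
\newtheorem*{corC}{Corollary \ref{rect.8}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{motivation}{Motivation}
\newtheorem*{summary}{Summary}
\numberwithin{equation}{thm}
\setlist[enumerate,1]{label=\textup{(\textit{\roman*})},itemsep=2pt,topsep=2pt}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\op}{^{\mathrm{op}}}
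\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\MHS}{\mathrm{MHS}^{\mathrm{p}}_{\KK}}
\newcommand{\GH}{\Gamma_{\mathrm{Hdg}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Spec}{Spec}

\title{\textsc{Rectification of Deligne's mixed Hodge structures\\ with optimal amplitude}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Drew showed that Deligne's mixed Hodge structures are computed by a presheaf of commutative differential graded algebras of ind-mixed Hodge structures. We show that this presheaf can be chosen so that its value on every scheme of dimension $d$ is concentrated in degrees $0,\dots,2d+1$. On the category of affine schemes, degrees $0,\dots,d+1$ suffice. With rational coefficients, neither bound can be lowered at any nonempty scheme. Without the Hodge structure one degree fewer is needed, which gives an analogue of the algebraic de Rham complex that has rational coefficients and computes the cohomology of all affine schemes, singular or not.
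\end{abstract}

\tableofcontents

\subsection*{Introduction}

Let $k\subseteq\mb C$ and $\KK\subseteq\mb R$ be subfields. Write $\Sch$ for the category of $k$-schemes of finite type, $\Aff$ for the full subcategory of affine ones, and $\MHS$ for the category of graded-polarizable mixed Hodge $\KK$-structures. B.~Drew (\cite[3.6]{Drew}) lifted Deligne's mixed Hodge structures on Betti cohomology (\cite{Deligne}) to a functor of quasi-categories
\[
\GH\colon \Sch\op\to\CAlg(\mc D(\Ind\MHS)).
\]
By a \emph{rectification of $\GH$ on $\mc C\subseteq\Sch$} we mean a functor $A$ from $\mc C\op$ to the ordinary category of commutative differential graded algebras in $\Ind\MHS$ which becomes equivalent to $\GH$ in $\Fun(\mc C\op,\CAlg(\mc D(\Ind\MHS)))$. The main theorem of \cite{Drew} is that a rectification on $\Sch$ exists.

That rectification comes from a model category of unbounded complexes, and there is no control over the degrees in which it is nonzero. The classical cochain algebras are short: smooth forms on a complex manifold of dimension $d$ stop in degree $2d$, and regular forms on a smooth affine variety stop in degree $d$. It is natural to ask for rectifications with the same amplitudes. We show that, with rational coefficients, exactly one more degree is needed.

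\begin{thmA}
There is a rectification $A$ of $\GH$ on $\Sch$ such that
\[
A^n(X)=0\quad\text{unless}\quad 0\le n\le 2\dim X+1,
\]
and there is a rectification $A$ of $\GH$ on $\Aff$ such that
\[
A^n(X)=0\quad\text{unless}\quad 0\le n\le \dim X+1.
\]
In both cases the $A^n$ are sheaves for the $\mathrm h$-topology.
\end{thmA}

\noindent
These bounds are optimal at every scheme, even if products are ignored.

\begin{thmB}
Suppose that $\KK=\mb Q$, or that $k=\mb C$ and $\KK\ne\mb R$. Let $X\in\Sch$ be nonempty of dimension $d$. For every rectification $A$ on $\Sch$, the space $A^{2d+1}(X)$ is infinite-dimensional. If $X$ is affine, then for every rectification $A$ on $\Aff$, the space $A^{d+1}(X)$ is infinite-dimensional.
\end{thmB}

\noindent
In particular, no rectification on $\Sch$ satisfies the smaller bound on affine schemes, and ind-objects cannot be avoided. We do not prove optimality for other pairs $(k,\KK)$, such as $\KK=\mb R$.

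The extra degree is the homological dimension of $\MHS$. Our construction works with coefficients in other Tannakian categories (\ref{rect.6}), and for vector spaces the extra degree disappears.

\begin{corC}
There is an $\mathrm h$-sheaf $\Omega_{\mb Q}$ of commutative differential graded $\mb Q$-algebras on $\Sch$, with $\Omega^n_{\mb Q}(X)=0$ unless $0\le n\le\dim X$, whose restriction to $\Aff$ is naturally equivalent to Sullivan's algebra of polynomial forms on $X(\mb C)$. There is an analogous sheaf for $\ell$-adic cohomology over any algebraically closed field in which $\ell$ is invertible.
\end{corC}

The upper bounds cannot be obtained by truncation. Canonical truncations are not subalgebras, and they are not functorial once the cutoff depends on $X$. Instead we build $A$ by adjoining generators and imposing the relations that the bound forces. If sections $\alpha_j$ on schemes $Y_j$ are pulled back to an integral scheme $X$, their product must vanish as soon as the image of $X\to\prod Y_j$ has small dimension. These are monomial relations governed by transcendence degree. The main point of the proof is that submodularity of transcendence degree keeps all their higher syzygies in high degrees (\ref{free.4}, \ref{free.6}). The obstructions to imposing the relations then lie in groups which vanish for reasons of cohomological dimension.

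\subsection*{Relation to other work}

Functorial multiplicative mixed Hodge complexes go back to V.~Navarro Aznar (\cite{Navarro}). The symmetric monoidal form of Beilinson's equivalence, which turns them into $\GH$, is treated in \cite{Drew}, \cite{BNT} and \cite{CH}. Realization functors with values in Nori motives, over general bases and with integral coefficients are constructed in \cite{CGal}, \cite{Tubach} and \cite{RT}. For a single variety, models in mixed Hodge structures are given in \cite{CGui} and \cite[3.9]{Mag}; these are free as graded algebras. To our knowledge, none of these works bounds the amplitude of a strictly functorial algebra in $\Ind\MHS$.

Several short complexes with fewer properties are known. M.~Nori's basic lemma (\cite{Nori}, \cite{HMS}) gives, for affine $X$, a complex of mixed Hodge structures in degrees $0,\dots,\dim X$. It depends on a choice of filtration of $X$ and comes with no strictly commutative product. J.~Morgan's finite-dimensional model of a smooth variety (\cite{Morgan}) records only the graded pieces of the weight filtration. K\"ahler forms have the right amplitude, but they have coefficients in $k$ and give the wrong cohomology for some singular varieties (\cite{AK}). Their $\mathrm h$-sheafification, studied by A.~Huber and C.~J\"order (\cite{HJ}), gives the right answer after taking $\mathrm h$-hypercohomology.

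Our construction by successive cell attachments follows D.~Sullivan (\cite{Sullivan}). The homological invariants of a monomial ring are known to be governed by the homology of associated posets; see I.~Peeva, V.~Reiner and V.~Welker (\cite{PRW}) and A.~Berglund (\cite{Berglund}). The description of bar constructions by chains of partitions is also standard (\cite{Fresse}). We use these ideas in \S2, where we add the estimate coming from submodularity and its extension to sheaves.

\subsection*{Organization}

In \S1 we isolate the properties of $\GH$ that we use and prove a vanishing statement (\ref{sh.6}). In \S2 we describe the free algebras subject to a bound on the amplitude and estimate their derived indecomposables (\ref{free.6}). In \S3 we construct the rectifications (\ref{rect.6}, \ref{rect.7}). In \S4, which does not depend on \S\S2--3, we prove the lower bounds (\ref{low.3}).

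\subsection*{Notation and conventions}

\noindent\textsc{Complexes:}
Gradings are cohomological, $\h^n$ denotes cohomology and $Z^n$ denotes cocycles. An object of a derived category \emph{lies in degrees} $\le b$, or $\ge b$, if its cohomology does. We abbreviate ``commutative differential graded algebra'' to \emph{cdga}. We use quasi-categories and their commutative algebras as in \cite{HA}, and $\Hom$ in a quasi-category means homotopy classes of morphisms.

\smallskip\noindent\textsc{Schemes:}
As in \cite{Drew}, schemes of finite type need not be separated. For a point $y$ of such a scheme, $\dim y$ is the dimension of its closure, which is the transcendence degree of $k(y)$ over $k$.

\smallskip\noindent\textsc{Drew's functor:}
We use two facts about $\GH$ (\cite[3.6, 4.9]{Drew}). Its underlying functor to $\mc D(\KK)$ is equivalent to the functor of singular cochains of $X(\mb C)$, and $\h^n\GH(X)$ is Deligne's mixed Hodge structure $\mathrm H^n(X)$. Over $k\subseteq\mb C$, the functor $\GH$ is obtained from the one over $\mb C$ by composing with $X\mapsto X\otimes_k\mb C$.

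\section{Sheaves and supports}
\setcounter{thm}{-1}

\begin{notation}\label{sh.0}
In \S\S1--3, unless otherwise specified, we fix:
\begin{enumerate}
\item an arbitrary field $k$ and a field $\KK$ of characteristic zero;
\item a neutral Tannakian category $\mb T$ over $\KK$ with fiber functor $\omega$;
\item a pair $(\mc C,c)$, equal to $(\Sch,2)$ or $(\Aff,1)$;
\item an integer $e\ge0$, and the function $\delta(t):=ct+e$.
\end{enumerate}
The category $\Ind\mb T$ is that of comodules over a Hopf algebra. Each of its objects is the union of its finite-dimensional subobjects, and these belong to $\mb T$.
\end{notation}

\begin{motivation}
We shall have to extend morphisms into $\GH$ over cells that are supported on infinite unions of subvarieties. This section gives a criterion for the obstructions to vanish. Working with $\mathrm h$-sheaves lets us check identities on integral schemes.
\end{motivation}

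\begin{summary}
We set up the category of sheaves (\ref{sh.1}, \ref{sh.2}), define cochain theories (\ref{sh.3}) and prove the criterion (\ref{sh.6}). We then check that $\GH$ is a cochain theory with $e=1$ (\ref{sh.7}).
\end{summary}

\begin{defn}\label{sh.1}
\begin{enumerate}
\item A \emph{covering} is a finite family in $\Sch$ obtained by composing finite Zariski coverings and finite, jointly surjective families of proper morphisms. Coverings generate the $\mathrm h$-topology (\cite{Voevodsky}). Let $\Sh$ be the category of sheaves on $\Sch$ with values in $\Ind\mb T$. Since coverings are finite, $\omega$ detects sheaves and commutes with sheafification, and sections commute with filtered colimits. The category $\Sh$ is Grothendieck Abelian, and its tensor product is exact. We write $\one$ for the unit.

\item Let $\mc D:=\mc D(\Sh)$, a presentably symmetric monoidal stable quasi-category. The localization from complexes to $\mc D$ is symmetric monoidal and preserves direct sums and filtered colimits. In characteristic zero it also takes $\Sym M$ to the free commutative algebra on $M$. We omit it from the notation. By \cite[1.3.4.25]{HA}, the derived quasi-category of presheaves is $\Fun(\Sch\op,\mc D(\Ind\mb T))$. Sheafification is a t-exact symmetric monoidal functor from it to $\mc D$, with fully faithful right adjoint $M\mapsto\RG(-,M)$.

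\item Let $Y\in\Sch$. A \emph{support} in $Y$ is a set $P$ of points of $Y$ which is stable under specialization. Let $\KK(P)$ be the sheaf associated with the presheaf sending $X$ to the vector space with basis the morphisms $X\to Y$ with image in $P$. It is a subsheaf of $\KK(Y)$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{sh.2}
\begin{enumerate}
\item If a presheaf vanishes on all schemes of dimension $\le t$, so does its sheafification.
\item For supports $P,P'$ in $Y$, we have $\KK(P\cap P')=\KK(P)\cap\KK(P')$ and $\KK(P\cup P')=\KK(P)+\KK(P')$. For supports $P$ in $Y$ and $P'$ in $Y'$, we have $\KK(P)\otimes\KK(P')=\KK(\mathrm{pr}_1^{-1}P\cap\mathrm{pr}_2^{-1}P')$. If $P$ is closed, then $\KK(P)$ is the free sheaf on the reduced scheme $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(i)$, it suffices to refine each covering of $X$ by a covering whose members have dimension $\le\dim X$. Zariski coverings have this property. Given a jointly surjective proper family, choose a closed point in a fiber over each generic point of $X$. The closures of these points form a suitable refinement. For a composite covering, refine the first layer, pull back the remaining layers, and induct on the number of layers.

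Every scheme is covered by its reduced irreducible components. Hence a morphism of presheaves which is bijective on integral schemes induces an isomorphism of sheaves. If $X$ is integral, then $X\to Y$ has image in $P$ exactly when the generic point maps into $P$. This gives $(ii)$.
\end{proof}

\begin{defn}\label{sh.3}
Let $\Gamma\colon\Sch\op\to\CAlg(\mc D(\Ind\mb T))$ be a functor. For $Z'\subseteq Z$ closed, let $\Gamma(Z,Z')$ be the fiber of $\Gamma(Z)\to\Gamma(Z')$. We call $\Gamma$ a \emph{cochain theory}, relative to the data of \ref{sh.0}, if:
\begin{enumerate}[label=(\alph*)]
\item each $\h^n\Gamma(X)$ is finite-dimensional and is zero for $n<0$, and $\one\to\h^0\Gamma(X)$ is an isomorphism for integral $X$;
\item $\Gamma$ satisfies \v Cech descent for coverings;
\item $\Gamma(Z,Z')$ lies in degrees $\le c\dim Z$ whenever $Z\in\mc C$;
\item for every inverse system $(H_j)$ in $\mb T$ indexed by a directed set, the homotopy limit $\lim_j\RHom(\one,H_j)$ lies in degrees $\le e$.
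\end{enumerate}
From now on we fix a cochain theory $\Gamma$ and write $F\in\CAlg(\mc D)$ for its sheafification. By (a), $F$ lies in degrees $\ge0$ and $\h^0F=\one$.
\end{defn}

\begin{lemma}\label{sh.4}
The unit $\Gamma\to\RG(-,F)$ is an equivalence. Consequently, $\RHom(V\otimes\KK(Y),F)\simeq\RHom(V,\Gamma(Y))$ naturally in $V\in\mb T$ and $Y\in\Sch$.
\end{lemma}

\begin{proof}
Both presheaves lie in degrees $\ge0$ and satisfy \v Cech descent, so the same holds for the fiber $C$. The cohomology presheaves of $C$ have zero sheafification. If $n$ were minimal with $\h^nC\neq0$, descent would make $\h^nC$ a separated presheaf, hence zero. So $C=0$.
\end{proof}

\begin{defn}\label{sh.5}
An object $M\in\mc D$ is \emph{negligible} if $\Hom(M,F[r])=0$ for all $r\ge1$. Negligible objects are stable under extensions, direct sums and retracts.
\end{defn}

\begin{prop}\label{sh.6}
Let $Y\in\mc C$ and $V\in\mb T$. Let $P'\subseteq P$ be supports in $Y$ with $\dim y\le t$ for all $y\in P$. Then $V\otimes(\KK(P)/\KK(P'))[-n]$ is negligible for every $n\ge\delta(t)$.
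\end{prop}

\begin{proof}
The pairs of reduced closed subschemes $Z'\subseteq Z$ with $Z\subseteq P$ and $Z'\subseteq P'$ form a directed set, and $\KK(P)/\KK(P')$ is the colimit of the sheaves $\KK(Z)/\KK(Z')$. By \ref{sh.4},
\[
\RHom\bigl(V\otimes(\KK(P)/\KK(P')),F\bigr)\simeq\lim_{(Z,Z')}\RHom\bigl(\one,V^\vee\otimes\Gamma(Z,Z')\bigr).
\]
Each $Z$ belongs to $\mc C$ and has dimension $\le t$. By (a) and (c), truncation gives the diagram $V^\vee\otimes\Gamma(Z,Z')$ a finite filtration whose graded pieces are inverse systems in $\mb T$, placed in degrees $0,\dots,ct$. By (d), the limit lies in degrees $\le ct+e$.
\end{proof}

\begin{prop}\label{sh.7}
For either choice of $(\mc C,c)$, the following are cochain theories:
\begin{enumerate}
\item rational singular cochains, for $k=\mb C$, $\mb T$ the category of finite-dimensional $\mb Q$-vector spaces and $e=0$;
\item $\RG_{\text{\textup{\'et}}}(-,\mb Q_\ell)$, for $k$ algebraically closed with $\ell\in k^\times$, $\mb T$ the category of finite-dimensional $\mb Q_\ell$-vector spaces and $e=0$;
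\item $\GH$, for $k=\mb C$, $\KK\subseteq\mb R$, $\mb T=\MHS$ and $e=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Condition (a) is classical. Condition (b) is cohomological descent for open coverings and proper surjections (\cite[V bis]{SGA4}, \cite[5.3.5]{Deligne}). In case $(iii)$ it may be checked after applying $\omega$, because each cohomology object of the totalization of a cosimplicial object in degrees $\ge0$ is computed by a finite partial totalization. Condition (c) holds because a scheme of dimension $t$ over an algebraically closed field has cohomological dimension $\le2t$ for constructible sheaves, and $\le t$ if it is affine (\cite[X 4.3, XIV 3.2]{SGA4}, with the comparison theorem \cite[XVI 4.1]{SGA4}).

It remains to check (d). Call an inverse system of Abelian groups \emph{acyclic} if $\lim^p$ vanishes on it for $p>0$. A directed inverse system of finite-dimensional vector spaces over any field is acyclic, since it is dual to a direct system and directed colimits are exact. This settles $(i)$ and $(ii)$.

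For $(iii)$, recall that $\Ext^q(\one,H)=0$ for $H\in\MHS$ and $q\ge2$, whether computed in $\MHS$ or in $\Ind\MHS$ (\cite{Beilinson}, \cite[1.5]{Drew}). It therefore suffices to show that $\Hom(\one,H_j)$ and $\Ext^1(\one,H_j)$ are acyclic systems. The first is finite-dimensional. For the second, there are natural exact sequences
\begin{gather*}
0\to W_{-1}H\to W_{-1}H_{\mb C}/F^0W_{-1}H_{\mb C}\to\Ext^1(\one,W_{-1}H)\to0,\\
0\to\Hom(\one,H)\to\Hom(\one,\gr^W_0H)\to\Ext^1(\one,W_{-1}H)\to\Ext^1(\one,H)\to0,
\end{gather*}
where $W_\bullet$ and $F^\bullet$ are the weight and Hodge filtrations. The first sequence is Carlson's formula (\cite{Carlson}). The second is the long exact sequence of $W_{-1}H\subseteq W_0H$. Indeed, $\Ext^q(\one,W_0H)=\Ext^q(\one,H)$ for $q\le1$ because $W_0$ is exact, and $\Ext^1(\one,\gr_0^WH)=0$ because polarizable pure Hodge structures are semisimple. In each sequence the first two terms are finite-dimensional over $\KK$ or $\mb C$. The cokernel of an injection of acyclic systems is acyclic, and three applications of this fact finish the proof.
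\end{proof}

\section{Free algebras of bounded amplitude}

\begin{motivation}
Imposing a bound on the amplitude of a free algebra introduces relations, relations among these, and so on. Their degrees could a priori decrease indefinitely. We show that those supported in dimension $t$ never fall below degree $\delta(t)$, which is the range covered by \ref{sh.6}.
\end{motivation}

\begin{summary}
We define the bounded quotient of an algebra (\ref{free.1}) and compute it for free algebras (\ref{free.3}). A lemma on partitions (\ref{free.4}) then yields the main estimate (\ref{free.6}).
\end{summary}

\begin{defn}\label{free.1}
A graded object $B$ of $\Sh$ is \emph{bounded} if $B^n(X)=0$ whenever $n>\delta(\dim X)$. For a graded-commutative algebra $B$ in $\Sh$, let $J(B)$ be the smallest sheaf of graded ideals containing $B^n(X)$ for all $n>\delta(\dim X)$, and put $B^\flat:=B/J(B)$. By \ref{sh.2}$(i)$, $B^\flat$ is bounded, so it is the largest bounded quotient algebra of $B$.

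If $B$ is a cdga, then so is $B^\flat$. Indeed, $J(B)\cap d^{-1}J(B)$ is an ideal containing the generators of $J(B)$.
\end{defn}

\begin{defn}\label{free.2}
A \emph{family of generators} is a set $I$ together with $Y_i\in\mc C$, $V_i\in\mb T$ and an integer $n_i\ge1$ for each $i\in I$. We put
\[
E_I:=\bigoplus_{i\in I}V_i\otimes\KK(Y_i)[-n_i],\qquad R_I:=(\Sym E_I)^\flat,
\]
both with zero differential.

Let $\ii=(i_1,\dots,i_m)\in I^m$ and $[m]:=\{1,\dots,m\}$. Put $Y_\ii:=\prod_jY_{i_j}$, $V_\ii:=\bigotimes_jV_{i_j}$ and $n_\ii:=\sum_jn_{i_j}$. For a point $y\in Y_\ii$ and a nonempty $S\subseteq[m]$, let $y_S$ be the image of $y$ in $\prod_{j\in S}Y_{i_j}$, and set
\[
\nu_y(S):=\sum_{j\in S}n_{i_j}-\delta(\dim y_S).
\]
The field $k(y_S)$ is the compositum in $k(y)$ of the fields $k(y_{\{j\}})$ for $j\in S$. Hence the transcendence degree of $k(y_{S\cup S'})$ over $k(y_S)$ is at most that of $k(y_{S'})$ over $k(y_{S\cap S'})$. So $\nu=\nu_y$ satisfies
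\begin{equation}\label{free.2.1}
\nu(S\cup S')+\nu(S\cap S')\ge\nu(S)+\nu(S')\qquad\text{whenever }S\cap S'\neq\varnothing.
\end{equation}

For any integer-valued function $\nu$ on the nonempty subsets of $[m]$, a \emph{circuit} is a minimal nonempty $C$ with $\nu(C)\ge1$. A partition of $[m]$ is \emph{dependent} if one of its blocks contains a circuit. We order partitions by refinement, with least element $\hat0$ and greatest element $\hat1$.

For a partition $\pi$, let $D_\pi\subseteq Y_\ii$ be the set of $y$ such that $\pi$ is dependent for $\nu_y$. Specializing $y$ can only increase $\nu_y$, so $D_\pi$ is a support. If $\pi\le\pi'$, then $D_\pi\subseteq D_{\pi'}$. For $m=0$ we put $D_{\hat1}=\varnothing$.
\end{defn}

\begin{lemma}\label{free.3}
With the symmetric groups acting by permutation of the factors, with Koszul signs,
\[
R_I=\bigoplus_{m\ge0}\Bigl(\bigoplus_{\ii\in I^m}V_\ii\otimes\bigl(\KK(Y_\ii)/\KK(D_{\hat1})\bigr)[-n_\ii]\Bigr)_{\mathfrak S_m}.
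\]
If $B^0$ is a commutative algebra in $\Sh$, placed in degree zero, then $(B^0\otimes\Sym E_I)^\flat=B^0\otimes R_I$.
\end{lemma}

\begin{proof}
The right-hand side of the displayed formula is $\Sym(E_I)/J'$, where $J'$ is the sum of the images of the $V_\ii\otimes\KK(D_{\hat1})[-n_\ii]$. This is an ideal, since a circuit remains a circuit when further factors are added.

If $n_\ii>\delta(\dim X)$, every point $y$ in the image of a morphism $X\to Y_\ii$ has $\nu_y([m])\ge1$ and so lies in $D_{\hat1}$. By \ref{sh.2}$(i)$ the quotient by $J'$ is bounded, so $J(\Sym E_I)\subseteq J'$.

Conversely, let $X$ be integral and let $f\colon X\to Y_\ii$ send the generic point to $y\in D_{\hat1}$. Choose a circuit $C$ for $\nu_y$. The components of $f$ indexed by $C$ factor through the reduced closure $Z$ of $y_C$. In a monomial belonging to $f$, the product of the factors indexed by $C$ is therefore pulled back from a section over $Z$ of degree $>\delta(\dim Z)$. Hence the monomial lies in $J(\Sym E_I)$. Such monomials generate the sheaf $J'$, so the two ideals agree.

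For the last assertion, $B^0\otimes R_I$ is bounded by \ref{sh.2}$(i)$, and $B^0\otimes J(\Sym E_I)$ is contained in $J(B^0\otimes\Sym E_I)$.
\end{proof}

\begin{lemma}\label{free.4}
Let $m\ge1$ and let $\nu$ satisfy \eqref{free.2.1}. Let $L(\nu)$ be the chain complex of $\KK$-vector spaces with basis in degree $q\ge0$ the chains $\pi_0<\dots<\pi_q=\hat1$ of dependent partitions, and with differential the alternating sum of the omissions of $\pi_0,\dots,\pi_{q-1}$. If $\mathrm H_q(L(\nu))\neq0$, then $q+1\le\nu([m])$.
\end{lemma}

\begin{proof}
If there is no circuit, then $L(\nu)=0$. Otherwise $\mathrm H_q(L(\nu))$ is the reduced homology $\tilde{\mathrm H}_{q-1}(U)$ of the poset $U$ of dependent partitions other than $\hat1$. If $m=1$, then only $q=0$ occurs and $\nu([1])\ge1$. If $m\ge2$ and some circuit is a singleton, then $\hat0$ is a least element of $U$, so $U$ is contractible. We may thus assume that all circuits have at least two elements.

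For a circuit $C$, let $\pi_C$ be the partition whose only nonsingleton block is $C$. For any $\pi$, let $\pi^\circ$ be the join of all $\pi_C\le\pi$. The map $\pi\mapsto\pi^\circ$ is order-preserving and idempotent, it preserves $U$, and $\pi^\circ\le\pi$. Hence $U$ is homotopy equivalent to $U^\circ:=\{\pi\in U\mid\pi^\circ=\pi\}$. If $\hat1^\circ\ne\hat1$, then $\hat1^\circ$ is a greatest element of $U^\circ$ and the homology vanishes. So assume $\hat1^\circ=\hat1$.

Let $\lambda(\pi)$ be the sum of $\nu(B)$ over the nonsingleton blocks $B$ of $\pi$. We claim that
\[
\lambda(\pi\vee\pi_C)\ge\lambda(\pi)+1\qquad\text{if }\pi_C\not\le\pi .
\]
Let $B_1,\dots,B_r$ be the nonsingleton blocks of $\pi$ that meet $C$, and put $S_j:=C\cup B_1\cup\dots\cup B_j$. The set $S_{j-1}\cap B_j=C\cap B_j$ is a nonempty proper subset of the circuit $C$, so $\nu(C\cap B_j)\le0$. By \eqref{free.2.1}, $\nu(S_j)\ge\nu(S_{j-1})+\nu(B_j)$. Thus $\nu(S_r)\ge1+\sum_j\nu(B_j)$. Passing from $\pi$ to $\pi\vee\pi_C$ replaces $B_1,\dots,B_r$ and some singletons by $S_r$, which proves the claim.

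Now let $\pi_0<\dots<\pi_{q-1}$ be a chain in $U^\circ$, possibly empty, and put $\pi_{-1}:=\hat0$ and $\pi_q:=\hat1$. For $0\le j\le q$, the partition $\pi_j$ is a join of partitions $\pi_C$ and is strictly greater than $\pi_{j-1}$. The claim gives $\lambda(\pi_j)\ge\lambda(\pi_{j-1})+1$. Hence $\nu([m])=\lambda(\hat1)\ge q+1$. So $U^\circ$ has no reduced chains of degree $q-1$ unless $q+1\le\nu([m])$.
\end{proof}

\begin{defn}\label{free.5}
For an augmented commutative algebra $B=\one\oplus B^+$ in $\mc D$, let $Q(B)\in\mc D$ denote its \emph{derived indecomposables}. The functor $Q$ is left adjoint to the trivial square-zero extension. It preserves colimits, so it takes tensor products to direct sums, and $Q(\Sym M)\simeq M$.

Put $\mb S:=\Sym^{\ge1}$. The monadic bar resolution exhibits $B$ as the colimit of the free algebras $\Sym(\mb S^qB^+)$, where $\mb S^q$ is the $q$-fold iterate. Therefore
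\begin{equation}\label{free.5.1}
Q(B)\simeq\bigl|\,[q]\mapsto\mb S^qB^+\bigr|.
\end{equation}
The faces are given by the multiplication of $B^+$, the multiplication of the monad $\mb S$, and the projection $\mb S\to\id$ of the outermost factor. If $B$ is an augmented cdga, this simplicial object can be formed in complexes, by \ref{sh.1}$(ii)$.
\end{defn}

\begin{prop}\label{free.6}
\begin{enumerate}
\item For each family of generators $I$, the cofiber $\overline Q_I$ of the morphism $E_I=Q(\Sym E_I)\to Q(R_I)$ is negligible.
\item For families $I\subseteq I'$, the cofiber of $Q(R_I\otimes\Sym E_{I'\smallsetminus I})\to Q(R_{I'})$ is negligible.
\end{enumerate}
\end{prop}

\begin{proof}
$(i)$ A term of $\mb S^qR_I^+$ involving $m$ generators is described by a chain of partitions of $[m]$. The finest of them records which generators are multiplied together in $R_I^+$, and the others record the successive applications of $\mb S$. By \ref{free.3} and \ref{sh.2}$(ii)$,
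\[
\mb S^qR_I^+=\bigoplus_{m\ge1}\Bigl(\bigoplus_{\ii\in I^m}\ \bigoplus_{\pi_0\le\dots\le\pi_q=\hat1}V_\ii\otimes\bigl(\KK(Y_\ii)/\KK(D_{\pi_0})\bigr)[-n_\ii]\Bigr)_{\mathfrak S_m}.
\]
The degeneracies repeat a partition. The faces omit one, except that the last face is zero when $\pi_{q-1}\ne\hat1$. The same formula, without the quotient by $\KK(D_{\pi_0})$, holds for $\Sym E_I$. Take the kernel of the surjection between these two simplicial objects and normalize it. By \eqref{free.5.1}, we obtain
\[
\overline Q_I\simeq\bigoplus_{m\ge1}\Bigl(\bigoplus_{\ii\in I^m}V_\ii\otimes L_\ii[1-n_\ii]\Bigr)_{\mathfrak S_m},
\qquad
L_\ii^{-q}:=\bigoplus_{\pi_0<\dots<\pi_q=\hat1}\KK(D_{\pi_0}).
\]
Coinvariants of a finite group are a retract, so it suffices to show that each $V_\ii\otimes L_\ii[1-n_\ii]$ is negligible.

The function $\rho(y):=(\dim y_S)_{\varnothing\ne S\subseteq[m]}$ takes finitely many values $\rho_1,\dots,\rho_s$ on $Y_\ii$. Number them in lexicographic order, taking $S=[m]$ as the first coordinate. Put $P_a:=\rho^{-1}\{\rho_1,\dots,\rho_a\}$ for $0\le a\le s$, and choose $y_a$ with $\rho(y_a)=\rho_a$ for $a\ge1$. No coordinate of $\rho$ increases under specialization, so $P_a$ is a support. All its points have dimension $\le\dim y_a$.

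Filter $L_\ii$ by the subcomplexes with terms $\KK(D_{\pi_0}\cap P_a)$. The set $P_a\smallsetminus P_{a-1}$ is contained in $D_\pi$ if $\pi$ is dependent for $\nu_{y_a}$, and is disjoint from $D_\pi$ otherwise. By \ref{sh.2}$(ii)$, the $a$th graded piece is therefore
\[
L(\nu_{y_a})\otimes_\KK\bigl(\KK(P_a)/\KK(P_{a-1})\bigr).
\]
A complex of vector spaces is equivalent to its homology. By \ref{free.4}, $V_\ii\otimes L_\ii[1-n_\ii]$ is thus a finite extension of objects
\[
V_\ii\otimes\bigl(\KK(P_a)/\KK(P_{a-1})\bigr)[-(n_\ii-q-1)]
\quad\text{with}\quad
n_\ii-q-1\ge n_\ii-\nu_{y_a}([m])=\delta(\dim y_a).
\]
As $Y_\ii\in\mc C$, these are negligible by \ref{sh.6}.

$(ii)$ The source is $Q(R_I)\oplus E_{I'\smallsetminus I}$, so the cofiber in question is that of $\overline Q_I\to\overline Q_{I'}$. This morphism has a retraction, induced by sending the new generators to zero. Its cofiber is therefore a retract of $\overline Q_{I'}$.
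\end{proof}

\section{Rectification}

\begin{motivation}
We construct a sequence of bounded cdgas $A$ with morphisms $A\to F$, each of which corrects the cohomology of its predecessor. Attaching cells destroys boundedness, so we pass to the bounded quotient at each step. We must show that the morphism to $F$ survives this. Cells of degree zero are attached separately, so as not to create a need for cells of negative degree.
\end{motivation}

\begin{summary}
After two lemmas on extending morphisms (\ref{rect.1}, \ref{rect.2}), we define the algebras that occur in the construction (\ref{rect.3}) and carry out its two steps (\ref{rect.4}, \ref{rect.5}). The general result is \ref{rect.6}. It is applied in \ref{rect.7} and \ref{rect.8}.
\end{summary}

\begin{lemma}\label{rect.1}
Let $B$ and $B'$ be cdgas in $\Sh$, each with an exhaustive multiplicative filtration by subcomplexes $\one=W_0\subseteq W_1\subseteq\cdots$. Let $u\colon B\to B'$ be a filtered morphism. Augment $\gr B$ and $\gr B'$ by projection to weight zero. If the cofiber of $Q(\gr B)\to Q(\gr B')$ is negligible, then every morphism $B\to F$ in $\CAlg(\mc D)$ extends along $u$.
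\end{lemma}

\begin{proof}
We work with commutative algebras in the quasi-category of $\mb N$-filtered objects of $\mc D$, with the Day convolution product. Both $\gr$ and the functor taking a filtered object to its colimit are symmetric monoidal and preserve colimits. The cofiber in the statement is graded by weight, and each of its components $C_j$ is negligible.

We construct factorizations $B=B_0\to B_1\to\dots\to B'$ such that $B_j\to B'$ is an equivalence on $W_0,\dots,W_j$, and $Q(\gr B)\to Q(\gr B_j)$ is an equivalence in weights $>j$. Given $B_{j-1}$, let $N$ be the fiber of $W_jB_{j-1}\to W_jB'$. It is also the fiber of $\gr_jB_{j-1}\to\gr_jB'$. Let $N\langle j\rangle$ be the filtered object that is zero below $j$ and equal to $N$ from $j$ on. The composite $N\langle j\rangle\to B_{j-1}\to B'$ comes with a nullhomotopy, which defines
\[
B_j:=B_{j-1}\otimes_{\Sym N\langle j\rangle}\one\longrightarrow B'.
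\]
Since $\gr_0B_{j-1}=\one$, this pushout does not change $\gr$ in weights $<j$, and in weight $j$ it takes the cofiber of $N\to\gr_jB_{j-1}$. So $B_j\to B'$ is an equivalence on $W_0,\dots,W_j$. As $Q$ preserves pushouts, the cofiber of $Q(\gr B_{j-1})\to Q(\gr B_j)$ is $N[1]$, placed in weight $j$. This completes the induction.

By \eqref{free.5.1}, the weight $j$ part of $Q$ depends only on weights $\le j$. Thus $Q(\gr B_j)$ and $Q(\gr B')$ agree in weight $j$, and $N[1]\simeq C_j$. Now forget the filtrations. The obstruction to extending a morphism $B_{j-1}\to F$ to $B_j$ lies in $\Hom(N,F)=\Hom(C_j,F[1])=0$. Since $B'$ is the colimit of the $B_j$, the lemma follows.
\end{proof}

\begin{lemma}\label{rect.2}
Let $A$ be a cdga in $\Sh$, $u\colon M\to A$ a morphism of complexes, and $M\subseteq C$ an inclusion into an acyclic complex. The cdga $A':=A\otimes_{\Sym M}\Sym C$ has an exhaustive increasing filtration by subcomplexes with graded pieces $A\otimes\Sym^r(C/M)$, $r\ge0$. A morphism $\phi\colon A\to F$ in $\CAlg(\mc D)$ extends to $A'$ if $\phi u$ is nullhomotopic.
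\end{lemma}

\begin{proof}
Filter $\Sym C$ by the submodules $\Sym(M)\cdot\Sym^{\le r}(C)$, and give $A'$ the induced filtration. The graded pieces are $\Sym(M)\otimes\Sym^r(C/M)$ and $A\otimes\Sym^r(C/M)$, respectively. This is clear for graded vector spaces, hence for presheaves, and it follows for sheaves by exactness of sheafification. Comparing graded pieces shows that $A'$ is also the derived tensor product. It is therefore the pushout of $A\leftarrow\Sym M\to\Sym C\simeq\one$ in $\CAlg(\mc D)$.
\end{proof}

\begin{defn}\label{rect.3}
A cdga $A$ in $\Sh$ is \emph{admissible} if:
\begin{enumerate}[label=(\alph*)]
\item as a graded algebra, $A=A^0\otimes R_I$ for some family of generators $I$;
\item the unit $\one\to\h^0A$ is an isomorphism;
\item there are integers $w_i\ge1$ for $i\in I$ and an exhaustive multiplicative filtration $\one=W_0A^0\subseteq W_1A^0\subseteq\cdots$ such that $d(W_jA)\subseteq W_{j-1}A$ for all $j$.
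\end{enumerate}
In (c), $R_I$ is graded by giving the $i$th summand of $E_I$ weight $w_i$, which is possible by \ref{free.3}, and $A$ carries the tensor product filtration. Thus $\gr A=\gr(A^0)\otimes R_I$, with zero differential. An admissible cdga is bounded and has no terms of negative degree.
\end{defn}

\begin{prop}\label{rect.4}
Let $A$ be admissible and let $\phi\colon A\to F$ be a morphism in $\CAlg(\mc D)$. There is a morphism of cdgas $A\to A'$, with $A'$ admissible, along which $\phi$ extends, and such that the sheaf $N:=\ker(\h^1A\to\h^1F)$ maps to zero in $\h^1A'$.
\end{prop}

\begin{proof}
Both $A$ and $F$ lie in degrees $\ge0$, and $\phi$ is an isomorphism on $\h^0$. So the fiber $\Phi$ of $\phi$ lies in degrees $\ge1$, and $\h^1\Phi=N$. Represent $N[-1]\to\Phi\to A$ by a morphism of complexes $u\colon M\to A$, with $M$ quasi-isomorphic to $N[-1]$. Since $A$ has no terms of negative degree, we may replace $M$ by its canonical truncation to degrees $0$ and $1$. Then $d\colon M^0\to M^1$ is injective with cokernel $N$.

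Let $C$ be the complex $\id\colon M^1\to M^1$ in degrees $0$ and $1$. It contains $M$, with quotient $N$ in degree zero. Let $A'$ be as in \ref{rect.2}. Then $\phi$ extends to $A'$, and $N$ maps to zero in $\h^1A'$. We check that $A'$ is admissible.

(a) As $M^1=C^1$, we have $A'=A'^0\otimes R_I$ as a graded algebra, with $A'^0=A^0\otimes_{\Sym M^0}\Sym C^0$.

(b) Use the filtration of \ref{rect.2}, with graded pieces $A\otimes\Sym^rN$. For $r\ge1$, the connecting morphism
\[
\Sym^rN=\h^0(A\otimes\Sym^rN)\to\h^1(A\otimes\Sym^{r-1}N)=\h^1A\otimes\Sym^{r-1}N
\]
is, by the Leibniz rule, the polarization $\Sym^rN\to N\otimes\Sym^{r-1}N$ followed by the inclusion induced by $N\subseteq\h^1A$. In characteristic zero it is injective. Hence $\h^0A'=\h^0A=\one$.

(c) The algebra $A'^0$ is generated by $A^0$ and the image of $C^0=M^1$, on which the differential is $u\colon M^1\to A^1$. For $j\ge1$, put $W_jC^0:=u^{-1}(W_{j-1}A^1)$. Let $W_jA'^0$ be the sum of the products $W_{j_0}A^0\cdot W_{j_1}C^0\cdots W_{j_r}C^0$ with $j_0\ge0$, $j_1,\dots,j_r\ge1$ and $j_0+\dots+j_r\le j$. This filtration is exhaustive and multiplicative, and $W_0A'^0=\one$. Keep the weights $w_i$. The differential lowers the filtration on $A$ and on $C^0$, hence on $A'$ by the Leibniz rule.
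\end{proof}

For a cdga $A$ in $\Sh$, a morphism $\phi\colon A\to F$ corresponds by \ref{sh.4} to a morphism in $\Fun(\Sch\op,\CAlg(\mc D(\Ind\mb T)))$, whose components are
\[
\phi_Y\colon A(Y)\to\RG(Y,A)\to\RG(Y,F)\simeq\Gamma(Y).
\]

\begin{prop}\label{rect.5}
Let $A$ be admissible and let $\phi\colon A\to F$ be a morphism in $\CAlg(\mc D)$. There are a morphism of cdgas $A\to A'$, with $A'$ admissible, and an extension $\phi'\colon A'\to F$ of $\phi$, such that for all $Y\in\mc C$ and $n\ge1$:
\begin{enumerate}
\item $\h^n(\phi'_Y)$ is surjective;
\item the kernel of $\h^{n+1}(\phi_Y)$ maps to zero in $\h^{n+1}(A'(Y))$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $A=A^0\otimes R_I$. Let $Y$ and $V$ range over skeleta of $\mc C$ and $\mb T$, and $n$ over the positive integers. Let $I_1$ be the set of tuples $(Y,V,n,\eta)$ with $\eta\in\Hom(V[-n],\Gamma(Y))$. Let $I_2$ be the set of tuples $(Y,V,n,x)$ in which $x\colon V\to Z^{n+1}A(Y)$ is a morphism such that $\phi_Yx\colon V[-n-1]\to\Gamma(Y)$ is nullhomotopic. Both are families of generators. Put $I':=I\sqcup I_1\sqcup I_2$ and
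\[
B:=A\otimes\Sym E_{I_1}\otimes\Sym E_{I_2},
\]
with the differential that vanishes on $E_{I_1}$ and is given on $E_{I_2}$ by the morphisms $x$. By \ref{rect.2}, applied to $M=E_{I_2}[-1]$ and its cone, $\phi$ extends to $A\otimes\Sym E_{I_2}$. We extend it further to $B$ by using the classes $\eta$ on $E_{I_1}$.

Let $A':=B^\flat$. As a graded algebra, $B$ is the quotient of $A^0\otimes\Sym E_{I'}$ by an ideal contained in $J(A^0\otimes\Sym E_{I'})$. So $A'=A^0\otimes R_{I'}$ by \ref{free.3}. The morphism $A\to A'$ is injective, and bijective in degree zero, so $\h^0A'=\one$. Put $w_i:=1$ for $i\in I_1$. For $i=(Y,V,n,x)\in I_2$, choose $w_i\ge1$ such that $x$ lands in $W_{w_i-1}A(Y)$. This is possible because $V$ is finite-dimensional and sections commute with filtered colimits. The differentials of $B$ and $A'$ lower the resulting filtrations, so $A'$ is admissible.

The associated graded of $B\to A'$ is the morphism
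\[
\gr(A^0)\otimes R_I\otimes\Sym E_{I'\smallsetminus I}\to\gr(A^0)\otimes R_{I'}
\]
of algebras with zero differential. On applying $Q$, the summand $Q(\gr A^0)$ does not contribute to the cofiber, which is therefore negligible by \ref{free.6}$(ii)$. By \ref{rect.1}, the morphism $B\to F$ extends to $\phi'\colon A'\to F$.

To verify $(i)$ and $(ii)$, represent $\phi_Y$ by a morphism of complexes $A(Y)\to G$. Each cocycle of $G^n$ lies in a finite-dimensional subobject $V\subseteq Z^nG$. This defines an element of $I_1$, which gives $(i)$. Next, a class in the kernel of $\h^{n+1}(\phi_Y)$ lifts to the fiber product $Z^{n+1}A(Y)\times_{G^{n+1}}G^n$, and hence to a finite-dimensional subobject $V$ of it. The first projection $x$ defines an element of $I_2$, since the second projection is a nullhomotopy of $\phi_Yx$. The image of $x$ consists of coboundaries in $A'(Y)$, which gives $(ii)$.
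\end{proof}

\begin{thm}\label{rect.6}
Let $\Gamma$ be a cochain theory. There are a cdga $A$ in $\Sh$ and a morphism $A\to\Gamma$ in $\Fun(\Sch\op,\CAlg(\mc D(\Ind\mb T)))$ such that:
\begin{enumerate}
\item for all $X\in\Sch$, we have $A^n(X)=0$ unless $0\le n\le c\dim X+e$;
\item for all $Y\in\mc C$, the morphism $A(Y)\to\Gamma(Y)$ is an equivalence.
\end{enumerate}
\end{thm}

\begin{proof}
Start from the admissible cdga $\one$ and the unit $\one\to F$, and apply \ref{rect.4} and \ref{rect.5} alternately. Let $A$ be the colimit of the resulting sequence of cdgas. It is also the colimit in $\CAlg(\mc D)$, so we obtain $\phi\colon A\to F$. Sections commute with filtered colimits, so $(i)$ holds.

Let $Y\in\mc C$. By \ref{rect.5}, $\h^n(\phi_Y)$ is surjective for $n\ge1$ and injective for $n\ge2$. It remains to see that it is bijective for $n=0$ and injective for $n=1$. The morphism $A(Y)\to\RG(Y,A)$ has these two properties, because $A$ is a complex of sheaves with no terms of negative degree. The morphism $\phi$ is an isomorphism on $\h^0$, and it is injective on $\h^1$ by \ref{rect.4}. Its fiber thus lies in degrees $\ge2$. Hence $\RG(Y,A)\to\RG(Y,F)$ has the two properties as well.
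\end{proof}

\begin{thm}\label{rect.7}
Let $k\subseteq\mb C$ and $\KK\subseteq\mb R$ be subfields. There are $\mathrm h$-sheaves $A$ and $A_{\mathrm{aff}}$ on $\Sch$, with values in cdgas in $\Ind\MHS$, with the following properties.
\begin{enumerate}
\item $A$ is a rectification of $\GH$ on $\Sch$, and $A^n(X)=0$ unless $0\le n\le2\dim X+1$.
\item $A_{\mathrm{aff}}$ restricts to a rectification of $\GH$ on $\Aff$, and for all $X\in\Sch$ we have $A_{\mathrm{aff}}^n(X)=0$ unless $0\le n\le\dim X+1$.
\item For every $X\in\Sch$, the Zariski hypercohomology of $A_{\mathrm{aff}}$ on $X$ is $\GH(X)$.
\end{enumerate}
\end{thm}

\begin{proof}
For $k=\mb C$, assertions $(i)$ and $(ii)$ follow from \ref{sh.7}$(iii)$ and \ref{rect.6}. In general, compose with $X\mapsto X\otimes_k\mb C$, which preserves dimensions, affineness, fiber products and coverings. For $(iii)$, the morphism $A_{\mathrm{aff}}\to\GH$ is an equivalence on affine open subsets, hence after Zariski sheafification. The proof of \ref{sh.4}, applied to the Zariski topology, shows that $\GH$ agrees with the hypercohomology of its own sheafification.
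\end{proof}

\begin{cor}\label{rect.8}
\begin{enumerate}
\item Let $k\subseteq\mb C$. There is an $\mathrm h$-sheaf $\Omega_{\mb Q}$ of cdgas over $\mb Q$ on $\Sch$, with $\Omega^n_{\mb Q}(X)=0$ unless $0\le n\le\dim X$, whose restriction to $\Aff$ is equivalent, as a functor to $\CAlg(\mc D(\mb Q))$, to Sullivan's functor $X\mapsto A_{\mathrm{PL}}(X(\mb C))$.
\item The same holds for $\RG_{\text{\textup{\'et}}}(-,\mb Q_\ell)$ and cdgas over $\mb Q_\ell$, if $k$ is algebraically closed and $\ell\in k^\times$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply \ref{rect.6} to \ref{sh.7}$(i)$ and \ref{sh.7}$(ii)$ with $(\mc C,c)=(\Aff,1)$. In case $(i)$, compose with base change to $\mb C$ as before.
\end{proof}

\section{Lower bounds}
\setcounter{thm}{-1}

\begin{notation}\label{low.0}
In this section $k\subseteq\mb C$ and $\KK\subseteq\mb R$, and either $\KK=\mb Q$, or $k=\mb C$ and $\KK\neq\mb R$. As before, $\mc C$ is $\Sch$ or $\Aff$. A \emph{linear rectification} on $\mc C$ is a functor from $\mc C\op$ to the category of unbounded complexes in $\Ind\MHS$ which becomes equivalent to $\GH$ in $\Fun(\mc C\op,\mc D(\Ind\MHS))$. Every rectification has an underlying linear rectification.
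\end{notation}

\begin{motivation}
The points of $\Gm$ all induce the same map on cohomology, but the morphisms that they induce in the derived category span an infinite-dimensional space. A rectification has to realize all of these by morphisms between two fixed complexes. This requires room in the degree just above a nonzero cohomology group.
\end{motivation}

\begin{summary}
We recall the Kummer classes (\ref{low.1}) and turn them into a lower bound (\ref{low.2}). Gluing two copies of a scheme then produces the cohomology needed to apply this bound at every scheme (\ref{low.3}).
\end{summary}

Let $g\colon M'\to M$ be a morphism in $\mc D(\Ind\MHS)$ which is zero on cohomology. Then $\h^n$ of its cone is an extension, with class
\[
\varepsilon^n(g)\in\Ext^1(\h^{n+1}M',\h^nM).
\]
This class is natural in $M'$ and $M$ and compatible with direct sums, hence $\KK$-linear in $g$. For $a\in k^\times$, let $s_a\colon\Spec k\to\Gm$ be the corresponding point, and put
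\[
\kappa_a:=\varepsilon^0(s_a^*-s_1^*)\in\Ext^1(\KK(-1),\KK)=\mb C/2\pi i\KK .
\]

\begin{lemma}\label{low.1}
For every nonzero $H\in\MHS$, the classes $\id_H\otimes\kappa_a$, $a\in k^\times$, span an infinite-dimensional $\KK$-subspace of $\Ext^1(H(-1),H)$.
\end{lemma}

\begin{proof}
The trace shows that $\KK$ is a direct summand of $H^\vee\otimes H$, so we may assume $H=\KK$. For $a\ne1$, let $N_a$ be the nodal curve obtained from $\Gm$ by identifying $1$ and $a$. By excision, $\GH(N_a)$ is the fiber of $s_a^*-s_1^*$. So $\kappa_a$ is, up to sign, the class of
\[
0\to\KK\to\mathrm H^1(N_a)\to\KK(-1)\to0.
\]
This is the Kummer extension, of class $\pm\log a$ (\cite[10.3]{Deligne}, \cite{Carlson}). If $\KK=\mb Q$, the logarithms of the primes are linearly independent in $\mb C/2\pi i\mb Q$. If $k=\mb C$, the classes span $\mb C/2\pi i\KK$. For $\KK\neq\mb R$ this space is infinite-dimensional, because $[\mb C:\KK]<\infty$ would force $[\mb C:\KK]=2$ by the Artin--Schreier theorem.
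\end{proof}

\begin{lemma}\label{low.2}
Let $A$ be a linear rectification on $\mc C$, and let $X\in\mc C$ satisfy $\mathrm H^n(X)\neq0$. If a morphism of complexes $u\colon A(X)\to M$ has a retraction in $\mc D(\Ind\MHS)$, then $M^{n+1}$ is infinite-dimensional.
\end{lemma}

\begin{proof}
Suppose that $M^{n+1}$ is finite-dimensional. Put $H:=\mathrm H^n(X)$, and let $Z_0$ be the kernel of the morphism $Z^nM\to\h^nM\to H$ given by the retraction. The complex $\overline M:=[M^n/Z_0\to M^{n+1}]$, in degrees $n$ and $n+1$, is a quotient of $M$. It has $\h^n\overline M=H$, so it is finite-dimensional. The composite $\overline u\colon A(X)\to\overline M$ induces the identity on $\h^n$.

Put $Y:=X\times\Gm$. Choose a finite-dimensional subobject $V\subseteq Z^{n+1}A(Y)$ that maps onto $\mathrm H^{n+1}(Y)$. Choose a finite-dimensional subobject $V'\subseteq A^n(Y)$ with $dV'=V\cap dA^n(Y)$. Then $M':=[V'\to V]$ is a finite-dimensional subcomplex of $A(Y)$, and $\h^{n+1}M'=\mathrm H^{n+1}(Y)$.

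The morphisms of complexes
\[
g_a:=\overline u\circ\bigl(A(\id_X\times s_a)-A(\id_X\times s_1)\bigr)|_{M'}\colon M'\to\overline M
\]
are zero on cohomology and lie in a finite-dimensional $\KK$-vector space. So the classes $\varepsilon^n(g_a)\in\Ext^1(\mathrm H^{n+1}(Y),H)$ span a finite-dimensional space. By naturality, $\varepsilon^n(g_a)$ is the class attached to $(\id_X\times s_a)^*-(\id_X\times s_1)^*$. Under the K\"unneth equivalence $\GH(X)\otimes\GH(\Gm)\simeq\GH(Y)$, this morphism is $\id\otimes(s_a^*-s_1^*)$. Hence $\varepsilon^n(g_a)$ restricts to $\pm\id_H\otimes\kappa_a$ on the summand $H(-1)$ of $\mathrm H^{n+1}(Y)$. This contradicts \ref{low.1}.
\end{proof}

\begin{thm}\label{low.3}
Let $X\in\Sch$ be nonempty of dimension $d$.
\begin{enumerate}
\item For every linear rectification $A$ on $\Sch$, the space $A^{2d+1}(X)$ is infinite-dimensional.
\item If $X$ is affine, then for every linear rectification $A$ on $\Aff$, the space $A^{d+1}(X)$ is infinite-dimensional.
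\end{enumerate}
\end{thm}

\begin{proof}
Put $n:=2d$ in case $(i)$ and $n:=d$ in case $(ii)$. We first find a subscheme $Z\subseteq X$ with $\mathrm H^n(X,Z)\ne0$.

In case $(i)$, let $Z$ be the open complement of a closed point at which $X_{\mathrm{red}}$ is smooth of dimension $d$.

In case $(ii)$, choose a finite surjection $p\colon X\to\mb A^d$ by Noether normalization. Let $\partial\subseteq\mb A^d$ be defined by $\prod_jt_j(1-t_j)=0$, and put $Z:=p^{-1}(\partial)$. The K\"unneth formula gives $\mathrm H^d(\mb A^d,\partial)=\KK$. The constant sheaf $\KK$ on $\mb A^d(\mb C)$ is a direct summand of $p_*\KK$, by the trace from a $d$-dimensional irreducible component of $X\otimes_k\mb C$. So $\mathrm H^d(X,Z)\neq0$.

In both cases, let $X'$ be obtained by gluing two copies of $X$ along $Z$. In case $(ii)$ this is the spectrum of $\mc O(X)\times_{\mc O(Z)}\mc O(X)$, which is finite over $\mc O(X)$, so $X'\in\Aff$. By Mayer--Vietoris,
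\[
\GH(X')\simeq\GH(X)\times_{\GH(Z)}\GH(X).
\]
In particular, $\mathrm H^n(X')\cong\mathrm H^n(X)\oplus\mathrm H^n(X,Z)\neq0$. Let $M:=A(X)\times_{A(Z)}A(X)$ be the fiber product in the category of complexes. By functoriality there is a morphism $A(X')\to M$, and its composite with the morphism from $M$ to the homotopy fiber product is an equivalence. By \ref{low.2}, $M^{n+1}$ is infinite-dimensional. As $M^{n+1}\subseteq A^{n+1}(X)\oplus A^{n+1}(X)$, so is $A^{n+1}(X)$.
\end{proof}

\begin{cor}\label{low.4}
No rectification on $\Sch$ or $\Aff$ takes values in complexes of objects of $\MHS$. No such rectification has all its K\"unneth morphisms $A(X)\otimes A(Y)\to A(X\times Y)$ bijective.
\end{cor}

\begin{proof}
By \ref{low.3}, $A^1(\Spec k)$ is infinite-dimensional, which proves the first assertion. If $x$ is a nonzero element of it, then $x\otimes1-1\otimes x$ is a nonzero element of the kernel of the K\"unneth morphism for $X=Y=\Spec k$.
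\end{proof}

\begin{rmk}\label{low.5}
\begin{enumerate}
\item The proof of \ref{low.3}$(i)$ uses a nonseparated scheme, but the bound $2d+1$ remains optimal on the category of smooth quasi-projective schemes. There the proof of \ref{low.2} applies to the identity of $A(X)$ for every projective $X$ of dimension $d$, with $n=2d$.
\item For $\KK=\mb R$ the Kummer classes span a line, so the argument of this section does not apply. The upper bounds of \ref{rect.7} hold in that case, but we have not determined whether they are optimal.
\end{enumerate}
\end{rmk}

\end{document}
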